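# Every Lower Semicomputable Number Is an Entanglement-Assisted Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine which real numbers occur as the entanglement-assisted capacity of a memoryless channel whose random state is known to the encoder. For classical channels with finite alphabets and rational probabilities, they are exactly the nonnegative lower semicomputable numbers. Each of them also occurs under any prescribed positive bound on the state leakage rate. In particular, one fixed classical channel has an assisted capacity that is an uncomputable number, although this capacity is given by a single-letter formula. The quantum capacity of any computable quantum channel is also a value of that formula.

## I. Introduction

Gel'fand and Pinsker [1] found the capacity of a channel whose i.i.d. state sequence is available to the encoder. Merhav and Shamai [2] added the requirement that the state be masked from the decoder. Both characterizations involve an auxiliary variable of bounded cardinality, so each is a finite-dimensional optimization.

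Quantum capacities are usually known only through regularized formulas. Entanglement assistance is the standard remedy: without a channel state, it gives a formula that is single-letter and computable [3]. Dupuis [4] obtained a single-letter formula with state information at the encoder, and Pereg, Deppe, and Boche [5] extended it to state masking. Both formulas contain a quantum auxiliary system of unrestricted dimension. It is observed in [5, Remark 9] that the capacity of a *fixed* channel could still be approximated, provided that the required dimension has a computable bound in terms of the precision.

The dimension problem is already present for classical channels. Beigi and Gohari [6] studied quantum auxiliary systems attached to classical variables, and Yao and Jafar [7] showed that entanglement can increase the capacity of a classical channel with causal state information. For squashed entanglement and the information bottleneck, finite-dimensional optimizers need not exist [8], [9]. Non-attainment, however, does not prevent approximation.

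Uncomputability is known for channels with memory [10] and for compound channels with infinitely many components [11]. Nonlocal games give undecidable problems for multiple access channels [12] and for one-shot zero-error communication [13], [14]. None of these results concerns the Shannon capacity of a finite memoryless point-to-point channel.

In this paper, we identify the set of values of Dupuis' formula. It can be approximated from below by increasing the auxiliary dimension, and we prove that this is the only restriction. Every nonnegative number that can be approximated from below is *exactly* the assisted capacity of a classical channel with rational probabilities. The dimension bound contemplated in [5] therefore fails for a single channel, with or without masking.

Our source of hardness is MIP\*=RE [15], in the form due to Natarajan and Zhang [16]. A gap reduction from that theorem would give a different channel for each instance, and it would say nothing about any individual capacity. We must place infinitely many games inside one channel and then evaluate the capacity exactly. The obstacle is that violating a constraint by $\delta$ costs only about $\delta^2$ in rate. A reward that changes at first order would make it profitable to cheat. We therefore construct a reward that changes only at second order, and a channel whose entropic optimization preserves this property.

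## II. Definitions and Related Work

### A. Notation, States, and Information Measures

Hilbert spaces are finite-dimensional and logarithms are binary. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$, and $h$ is the binary entropy. A *symmetry* is a Hermitian unitary, and an *effect* is an operator $0\le M\le 1$. For a projection $P$, put $P^1=P$ and $P^0=1-P$. For positive operators, put $d(\rho,\rho')=\|\rho^{1/2}-\rho'^{1/2}\|_2$. We use five standard facts.

- **(F1)** For matrices of equal size, $d(\zeta\zeta^*,\chi\chi^*)\le\sqrt2\,\|\zeta-\chi\|_2$ [17].
- **(F2)** For states, $d(\rho,\sigma)^2\le D(\rho\|\sigma)$ [18].
- **(F3)** A classical bit $T$ can be guessed by a projective measurement on $A$ with error probability at most $H(T|A)$. This follows from $H\ge H_{\min}$ [18].
- **(F4)** Let $0<\rho\le\sigma$, and define the effect $M=\int_0^\infty(\sigma+t)^{-1}\rho(\sigma+t)^{-1}dt$. Then $\operatorname{Tr}\sigma M=\operatorname{Tr}\rho$. For full-rank states $\alpha,\beta$, the Gibbs variational principle and Lieb's triple matrix inequality [19] give
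$$D(\alpha\|\beta)\ge\operatorname{Tr}\alpha(\log\rho-\log\sigma)-\log\operatorname{Tr}\beta M .$$
- **(F5)** Let $a,b$ be Hermitian, and suppose that $|f(\lambda)-f(\mu)|\le C|\lambda-\mu|$ for all eigenvalues $\lambda$ of $a$ and $\mu$ of $b$. Expanding in eigenbases gives $\|f(a)\zeta-\zeta f(b)\|_2\le C\|a\zeta-\zeta b\|_2$.

### B. Channel and Coding

A classical state-dependent channel $\mathcal N$ consists of a state distribution $q(s)$ and a transition law $W(y|x,s)$ on finite alphabets. It is *rational* if all these probabilities are rational.

*Definition 1.* In an entanglement-assisted code, Alice and Bob share a state on $G_AG_B$. Alice obtains $X^n$ by measuring $G_A$, depending on her message and on the i.i.d. state sequence $S^n$. Bob decodes from $Y^nG_B$. The capacity $\mathbb C^{\rm ea}(\mathcal N)$ is the supremum of the rates achievable with vanishing error. The capacity-leakage function $\mathbb C^{\rm ea}(\mathcal N,L)$ also requires $\limsup_n\frac1nI(S^n;Y^nG_B)\le L$.

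Since $S^n$ is classical, the two quantities coincide when $L\ge H(S)$.

### C. Computability

*Definition 2.* A real number is *computable* if an algorithm approximates it to any requested precision. It is *lower semicomputable* if it is the supremum of a computable sequence of rationals.

Fix a universal machine on which each binary string $p$ enumerates rationals in $[0,1]$. We call $r=1^{|p|}0p$ a *program*, and write $\omega_r$ for the supremum of the enumerated rationals, with $\sup\emptyset=0$. A fixed algorithm with $j$ bits of input has a program of length $O(j)$.

The symbol $\Lambda_n$ denotes a bound $2^{C\log^C(n+2)}$, where the absolute constant $C$ may grow from line to line. Thus $\Lambda_n=2^{o(n)}$, and $\sum_{j\ge0}2^{-j/2}\Lambda_{k+j}$ is again a bound of the form $\Lambda_k$.

### D. Related Work

*Theorem 1 (see [4], [5]).* The assisted capacity of a classical state-dependent channel is
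$$\mathbb C^{\rm ea}(\mathcal N)=\sup_\rho\,[I(A;Y)_\rho-I(A;S)_\rho],\tag{1}$$
where $A$ has any finite dimension and $\rho_{SXA}=\sum_{s,x}q(s)|s,x\rangle\langle s,x|\otimes\rho^{s}_{x}$, with $\sum_x\operatorname{Tr}\rho^s_x=1$.

The cited theorems concern quantum channels. For a classical channel, dephasing the state and input systems preserves the first term and cannot increase the second, which gives (1).

*Theorem 2 (see [16], as stated in [20, Section 3], together with [21]).* Let $\mathcal L$ be a recursively enumerable language. To each $\mathbf d\in\{0,1\}^n$ one can assign a two-player game with uniformly distributed questions, questions and answers of length $\operatorname{polylog}n$, and a predicate computable from $\mathbf d$ in time $\operatorname{poly}n$. Different answers to equal questions are rejected. Moreover:

1. If $\mathbf d\notin\mathcal L$, every entangled strategy wins with probability at most $\frac12$.
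2. If $\mathbf d\in\mathcal L$, there are projective measurements $\{P_{qa}\}_a$ for which the normalized trace of $P_{qa}P_{q'a'}$ is arbitrarily small for all rejected tuples $(q,q',a,a')$.

## III. Algebraic Tools

*Definition 3.* A *system* is a finite set of generators together with a finite set of relations, which are noncommutative polynomials with rational coefficients. A *model* assigns a symmetry to each generator and specifies a state $\sigma$ on the same space. Write
$$\xi=\sigma^{1/2},\qquad \langle a\rangle=\operatorname{Tr}\sigma a,\qquad \|a\|_\sigma=\|a\xi\|_2 .$$
The *defect* $\delta$ is the maximum of $\|R\|_\sigma$ over relations $R$ and of $\|[x,\xi]\|_2$ over generators $x$. A *solution* is a sequence of models with maximally mixed states and defect tending to zero.

A generator $x$ may also be named by its projection $(1-x)/2$. For a polynomial $Q$, let $|Q|$ be the sum over its terms of the absolute coefficient times one plus the degree. Then $\|[Q,\xi]\|_2\le|Q|\delta$, and
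$$\|aRb\|_\sigma\le\|a\|\big(\|b\|\|R\|_\sigma+\|R\|\|[b,\xi]\|_2\big),\qquad \|\xi R\|_2\le\|R\|_\sigma+\|[R,\xi]\|_2.\tag{2}$$
Hence any fixed *consequence* of the relations, meaning an element of the $*$-ideal they generate, holds within $O(\delta)$. All relations below come from one finite list, up to renaming of generators, so implied constants are absolute.

For a unitary $v$, let $\Pi(v)$ be its spectral projection for $\operatorname{Re}v<0$. Functional calculus gives, for any matrix $\zeta$,
$$\|(1-2\Pi(v)-v)\zeta\|_2\le\|(v^2-1)\zeta\|_2,\tag{3}$$
and the same holds with $\zeta$ on the left.

The first lemma says that probabilities of sharp events are stable to second order.

*Lemma 3.* (a) For effects $M,M'$ and a matrix $\zeta$, define
$$\begin{aligned}\operatorname{dis}_\zeta(M,M')&=\operatorname{Tr}\zeta^*M\zeta(1-M')+\operatorname{Tr}\zeta^*(1-M)\zeta M'\\&=\|M\zeta-\zeta M'\|_2^2+\operatorname{Tr}\zeta^*(M-M^2)\zeta+\operatorname{Tr}\zeta(M'-M'^2)\zeta^* .\end{aligned}$$
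Then $|\operatorname{Tr}\zeta^*M\zeta-\operatorname{Tr}\zeta M'\zeta^*|\le\operatorname{dis}_\zeta(M,M')$.

(b) Let $P,P_1,\dots,P_l$ be a fixed number of generator projections, complements of such, or identities. If $P=\sum_iP_i$ and $P_iP_j=0$ for $i\ne j$ are consequences of the relations, then $\langle P\rangle=\sum_i\langle P_i\rangle+O(\delta^2)$.

Next, let $w,w^0,\dots,w^{N-1}$ be tuples of words in the generators, all with the same number of entries. The notation
$$w\sim(w^0,\dots,w^{N-1})$$
stands for the following relations. Introduce an $N\times N$ matrix $U$ whose entries have the form $\frac12(x_1x_2+x_3x_4)$, with new generators for each entry. Impose $U^*U=UU^*=1$ and $U_{ij}w_l=w^i_lU_{ij}$ for all $i,j,l$. Thus $N$ copies of $w$ are declared equivalent to $\bar w=\bigoplus_iw^i$.

*Lemma 4.* (a) In any model of these relations, put $\Xi=N^{-1/2}1_N\otimes\xi$. There is a unitary $\hat U$ such that $\zeta=\hat U\Xi$ satisfies
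$$\|\zeta-\Xi\hat U\|_2=O(\delta),\qquad\|Q(\bar w)\zeta-\zeta\,(1_N\otimes Q(w))\|_2=O(|Q|\delta)\tag{4}$$
for every $*$-polynomial $Q$. In particular,
$$\Big(\frac1N\sum_i\|Q(w^i)\|_\sigma^2\Big)^{1/2}=\|Q(w)\|_\sigma+O(|Q|\delta).\tag{5}$$

(b) Suppose that the tuples act block-diagonally on $(\mathbb C^N)^{\otimes J}\otimes\mathcal K$, and that their blocks satisfy $w(i\tau)=w^i(\tau j)$ whenever the string $\tau\in\{0,\dots,N-1\}^{J-1}$ contains a zero. Then $U$ can be chosen so that the error in these relations, in the maximally mixed state, tends to zero as $J\to\infty$.

Finally, a *Boolean constraint* [22] consists of generator projections $P_1,\dots,P_\ell$ and a nonempty set of allowed bit strings. Its relations say that the $P_i$ commute and that $\prod_iP_i^{a_i}=0$ for every forbidden string $\mathbf a$.

*Lemma 5.* Any relation can be replaced by finitely many Boolean constraints on its generators and on new ones, in such a way that the relation is a consequence of the constraints. Every solution of the relation extends to a solution of the constraints after tensoring with a fixed ancilla space.

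The three lemmas are proved in Appendix A. Lemma 5 is in the spirit of Slofstra's embedding gadgets [23].

## IV. Main Results

### A. Projections With a Prescribed Average

We first construct the reward. It is an average of projections that approaches a prescribed scalar in one solution, and whose expectation cannot exceed that scalar at first order in any model.

*Theorem 6.* Let $r$ be a program of length $k$ with $\omega_r>0$, and put $\theta=(11+\omega_r)/22$. There is a system with $O(k)$ generators and relations, and there are projections $F_1,\dots,F_{22}$, with the following properties. Each $F_v$ is a generator projection or its complement, except that $F_{22}=1$. For $B=\frac1{22}\sum_vF_v$:

1. The relations include $[B,x]=0$ for every generator $x$.
2. Every model satisfies $\langle B\rangle\le\theta+\Lambda_k\delta^2$.
3. Some solution satisfies $\|B-\theta\|_\sigma\to0$.

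The proof is given in Appendix B.

### B. Entanglement-Assisted Capacity

*Theorem 7.* For $r$ as above, there is an integer $m=O(k)$ such that, for every rational $0<\eta\le1/\Lambda_k$, some rational classical channel with $m$ states satisfies
$$\mathbb C^{\rm ea}(\mathcal N)=1-\eta+\frac{22\eta}{m}\log\frac{33+\omega_r}{22}.\tag{6}$$

The proof is given in Appendix C. Since $\Lambda_k$ is subexponential, the constants in (6) can be absorbed. This leads to our main result.

*Theorem 8.* For a real number $c\ge0$, the following are equivalent.

1. The number $c$ is lower semicomputable.
2. Some rational classical state-dependent channel has $\mathbb C^{\rm ea}(\mathcal N)=c$.
3. For every $L>0$, some rational classical state-dependent channel has $\mathbb C^{\rm ea}(\mathcal N,L)=\mathbb C^{\rm ea}(\mathcal N)=c$.

The proof is given in Appendix D. The assisted quantum capacity is half the classical one, so it takes the same set of values.

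### C. Examples: Halting Probability and Regularized Capacities

Chaitin's halting probability $\Omega$ is lower semicomputable but not computable [24].

*Corollary 9.* For every $L>0$, there is a rational classical channel with $\mathbb C^{\rm ea}(\mathcal N,L)=\mathbb C^{\rm ea}(\mathcal N)=\Omega$. For this channel, the dimension of $A$ needed to attain (1) within $2^{-j}$ is not bounded by any computable function of $j$.

Indeed, the maximum in (1) over a given dimension is computable, uniformly in that dimension. A computable dimension bound would therefore compute $\Omega$.

*Corollary 10.* Let $c$ be the unassisted quantum or classical capacity of a quantum channel with computable matrix entries, or the Shannon zero-error capacity of a finite graph. Then $c$ equals the single-letter expression (1) for some rational classical channel.

Each of these capacities is the supremum, over the blocklength, of uniformly computable numbers, so Theorem 8 applies.

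*Remark 1.* Without assistance, the channel in Corollary 9 has a computable capacity by [1]. Here it is the entanglement that makes the capacity uncomputable.

## V. Summary and Concluding Remarks

The assisted capacities of rational classical state-dependent channels are exactly the nonnegative lower semicomputable numbers. A single-letter formula with an unrestricted quantum auxiliary system can therefore take every nonnegative value that a supremum over blocklengths can.

Two steps make the evaluation exact. In Theorem 6, one relation is added to the reward as a Lagrange term, so that first-order changes cancel. In Theorem 7, an idle sector of adjustable weight removes the incentive to correlate the auxiliary system with the channel state, and Lieb's inequality avoids the logarithmic loss of the usual continuity bounds.

The choice of channel in Theorem 8 uses finitely many digits of $c$ as advice, so it is not an algorithm taking a program for $c$ as input. We have not treated the leakage level $L=0$. The computability of squashed entanglement, whose dimension problem is compared with the present one in [5], is also not settled here.

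## Appendix A: Proofs of Lemmas 3–5

*Lemma 3.* In (a), the two expressions agree on expansion. The difference to be bounded is the difference of the two nonnegative terms in the first expression.

For (b), put $P_0=1-P$ and $R=\sum_{i\ge0}P_i-1$. Then $R+R^2=\sum_{i\ne j}P_iP_j$ and $\langle R^2\rangle=O(\delta^2)$. In terms of the Hilbert–Schmidt inner product,
$$\langle P_iP_j\rangle=(P_jP_i\xi P_i,\;P_j\xi P_i)+(P_i\xi P_i^0,\;P_iP_j\xi P_i^0).$$
All four matrices have norm $O(\delta)$. ∎

*Lemma 4.* Let $U=\hat U|U|$ with $\hat U$ unitary. Then
$$\|(U-\hat U)\Xi\|_2\le\|(U^*U-1)\Xi\|_2=O(\delta),$$
and likewise $\|\Xi(U-\hat U)\|_2=O(\delta)$. This gives the first estimate in (4), and the second for each entry of $w$. Unitarity gives it for adjoints, and telescoping gives it for polynomials. Taking norms yields (5).

For (b), take $U_{ij}=\sum_\tau|\tau j\rangle\langle i\tau|\otimes1$. Then $U$ is unitary, and the other relations fail only on a vanishing fraction of the blocks. The entries have the required form, because a partial permutation matrix is the average of two signed permutation matrices, and every real orthogonal matrix is a product of two symmetries. ∎

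*Lemma 5.* One constraint defines any Boolean function of commuting generators. The magic square [25] forces two generators to anticommute, and it has a matrix solution. We may therefore introduce anticommuting pairs $(X_i,Z_i)$ that commute with the other pairs and with the original generators.

We can also impose $x'=yxy$. Use a pair $(X_0,Z_0)$ that commutes with $x,x',y$, and let $Z_\pm=(1\pm Z_0)/2$. The operators $X_0y$ and
$$(Z_+x+Z_-)(Z_++Z_-x')=Z_+x+Z_-x'$$
are built from Boolean functions of commuting symmetries. Require them to commute. This gives $Z_-(yxy-x')=0$, and conjugation by $X_0$ gives the same with $Z_+$. Conversely, $x'=yxy$ satisfies all these constraints.

Now clear denominators in the given relation, double it, and pad it with cancelling terms. It becomes $R=\sum_{i\in\{0,1\}^a}\pm w_i$ for some words $w_i$. Let $e_i$ be the joint spectral projections of $Z_1,\dots,Z_a$, and put
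$$V=\sum_i\pm e_iw_i,\qquad e=\prod_{j=1}^a\frac{1+X_j}2 .$$
The unitary $V$ is a product of symmetries $e_ix+1-e_i$, where $x$ is a generator or $-1$. Successive conjugations therefore define $VeV^*$. Constrain this projection to be orthogonal to $e$.

Since $eVe=2^{-a}eR$, the constraints imply $eR=0$. Summing the conjugates of this identity by products of $Z_1,\dots,Z_a$ gives $R=0$. For arbitrary original symmetries, the construction satisfies every constraint exactly except the last, whose error in the maximally mixed state is $O(\|R\|_\sigma)$. ∎

## Appendix B: Proof of Theorem 6

### Part 1: Infinitely Many Equations From Finitely Many

The next lemma is a quantitative relative of Higman's embedding theorem [26]. Its use of commutators follows B. H. and H. Neumann [27]. Finite games that impose infinite families of conditions also appear in [14].

Fix finitely many polynomials $R_t$ in four variables. Let a deterministic Turing machine accept a set of tuples $(t,\pi_1,\dots,\pi_4)$, where the $\pi_i$ are binary strings. An accepted tuple represents the equation $R_t(P_{\pi_1},\dots,P_{\pi_4})=0$ in unknown projections.

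*Lemma 11.* There are a system and words $v_\pi$ of length $O(|\pi|+1)$ with the following properties.

1. In every model, $\|v_\pi^2-1\|_\sigma\le2^{O(|\pi|+1)}\delta$. The projections $P_\pi=\Pi(v_\pi)$ satisfy each equation within $2^{O(s)}\delta$, where $s$ is the space used to accept it, including the input.
2. Suppose that a sequence of families of projections $P_\pi$ satisfies each equation asymptotically in normalized Hilbert–Schmidt norm. Then the system has a solution in which, for each $\pi$, eventually $v_\pi=1\otimes(1-2P_\pi)$.

*Proof.* Write machine configurations as strings over an alphabet $\Sigma$. Transitions are then finitely many substitutions $\mu\to\mu'$, both sides containing a state symbol. Let $\mathrm{acc}$ be the accepting state, and let $\mathrm{in}(t,\pi_1,\dots,\pi_4)$ be the initial configuration.

Take generators $\gamma,\chi$. For each $a\in\Sigma$, take a word $u_a$ consisting of two new generators, and extend multiplicatively to strings. Put
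$$v_\pi=(u_\pi\gamma u_\pi^*\chi)^2,\qquad p_\pi=(1-v_\pi)/2 .$$
We wish to impose, for all $\alpha,\beta\in\Sigma^*$ and all binary strings $\pi_i$,
$$\begin{gathered}v_\alpha^2=1,\qquad p_{\alpha\,\mathrm{acc}\,\beta}=1,\qquad(1-p_{\alpha\mu\beta})\,p_{\alpha\mu'\beta}=0,\\R_t(p_{\pi_1},\dots,p_{\pi_4})\,p_{\mathrm{in}(t,\pi_1,\dots,\pi_4)}=0 .\end{gathered}\tag{7}$$

Replace $u_\alpha,u_\beta,u_{\pi_1},\dots,u_{\pi_4}$ by six words $h_1,\dots,h_6$, each consisting of two new generators. This turns (7) into finitely many relations in the tuple $w=(\gamma,\chi,(u_a)_a,h_1,\dots,h_6)$. Impose these relations together with $w\sim(w^0,\dots,w^{N-1})$. Here $w^0$ replaces every $h_l$ by $1$. Each other $w^i$ replaces one $h_l$ by $u_ah_l$, with one such tuple for each letter $a$ allowed in the $l$-th string.

Let $R_{\boldsymbol\pi}(w)$ be one of the relations after substituting $u_{\pi_l}h_l$ for each $h_l$, with six strings of total length $j$. By (5), appending a letter to one string changes the error $\|R_{\boldsymbol\pi}(w)\|_\sigma$ to at most $\sqrt N$ times itself plus $O((j+1)\delta)$. The same bound holds on passing from $w$ to $w^0$. Thus every instance of (7) holds within $2^{O(j+1)}\delta$.

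An accepting computation has $2^{O(s)}$ steps. Going backward through it, $\|1-p\|_\sigma$ grows by at most $2^{O(s)}\delta$ per step, since $\|1-p\|\le1$. The last relation in (7), with (2) and (3), now proves property 1.

For property 2, extend the family to nonbinary strings. Set $P_\pi=1$ if $\pi$ can be rewritten to a string containing $\mathrm{acc}$, and $P_\pi=0$ otherwise. The extended family satisfies each instance of (7) asymptotically, with $P_\pi$ in place of $p_\pi$.

Map $\Sigma$ into a finite group so that all strings up to a given length have distinct images. Let $\mathcal H$ be the space of the given projections, and take one tensor factor $\mathcal H\otimes\mathbb C^2$ for each group element. Let $u_a$ translate the factors. Let $\chi$ be the Pauli $Z$ on the factor at the identity. Let $\gamma$ be a tensor product acting as
$$P_\pi\otimes X+(1-P_\pi)\otimes1$$
on the factor at $\pi^{-1}$, for each of these strings $\pi$, and trivially elsewhere. Then $v_\pi=1-2P_\pi$ on the identity factor.

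Finally, tensor with $(\mathbb C^N)^{\otimes J}$. Define the blocks of $h_1,\dots,h_6$ recursively. The empty string and strings starting with zero get $h_l=1$. For $i\ne0$, the string $i\tau$ gets the $i$-th replacement applied to the blocks of $\tau$. Each $h_l$ is a permutation matrix, hence a product of two symmetries. Apply Lemma 4(b), letting $J\to\infty$ slowly. ∎

### Part 2: Certified Digits

Let $\mathcal L$ consist of the binary strings that have no program as a prefix, together with the strings $r\mathbf d$ such that $0.\mathbf d<\omega_r$. This language is recursively enumerable.

For each $n$, take the standard tableau circuit of NAND gates that maps $\mathbf d\in\{0,1\}^n$ to the rejection table of its game in Theorem 2. It has size $\Lambda_n$, and its gates can be named and recognized in space $\operatorname{polylog}n$.

Apply Lemma 11 to the following equations.

- The digits $D_0,D_1,\dots$ and all circuit wires are projections. The inputs of the $n$-th circuit are $D_0,\dots,D_{n-1}$. Its wires commute and obey the gates.
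- Projections $P^{(n)}_{qa}$ commute with the wires of the $n$-th circuit, and $\sum_aP^{(n)}_{qa}=1$. This sum is expressed through partial sums.
- If $\Gamma$ is the wire that rejects $(q,q',a,a')$, then $\Gamma P^{(n)}_{qa}P^{(n)}_{q'a'}=0$.
- Symmetries $\mathsf b_1,\mathsf b_2,\mathsf c,\mathsf g_0,\mathsf g_1,\dots$ satisfy $\mathsf g_{j+1}=\mathsf b_1\mathsf b_2\mathsf g_j\mathsf b_2\mathsf b_1$ and $(\mathsf g_j\mathsf c)^2=1-2D_j$.

The resulting system does not depend on $r$. Equations with indices at most $n$ hold within $\Lambda_n\delta$, and their unknowns commute with $\xi$ within $\Lambda_n\delta$.

Add generators $b_1,b_2,c,g_0$, equated with the words representing $\mathsf b_1,\mathsf b_2,\mathsf c,\mathsf g_0$, and put $b=b_1b_2$. For $0\le j<k$, add a generator $g_{j+1}$ and the relations
$$g_{j+1}=bg_jb^*,\qquad(g_jc)^2=(-1)^{r_j}.$$
For a symmetry $g$, write $f_j(g)=(b^jgb^{-j}c)^2$. Errors add under successive conjugations, so
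$$\|D_j-r_j\|_\sigma\le\Lambda_k\delta\quad(j<k),\qquad\|f_j(g_k)-(1-2D_{k+j})\|_\sigma\le\Lambda_{k+j}\delta.\tag{8}$$
We claim that
$$\sum_{j\ge0}2^{-j-1}\langle\Pi(f_j(g_k))\rangle\le\omega_r+\Lambda_k\delta^2.\tag{9}$$

*Measuring the wires.* Measure $D_0,D_1,\dots$ successively on $\sigma$, with outcomes $d_0,d_1,\dots$. For a fixed $n$, list the wires $\Gamma_1,\dots,\Gamma_M$ of the $n$-th circuit, starting with the digits. Define the isometries
$$V_i=\sum_{\mathbf y}|\mathbf y\rangle\otimes\Gamma_i^{y_i}\cdots\Gamma_1^{y_1},\qquad V=V_M .$$
The first $n$ recorded bits have the law of $d_0,\dots,d_{n-1}$.

Moving $\xi$ past one measurement at a time gives $\|V_i\xi-(1\otimes\xi)V_i\|_2\le\Lambda_n\delta$. Hence
$$\|(1\otimes a)V_i\xi\|_2\le\|a\|_\sigma+\Lambda_n\|a\|\delta .$$
Let $P$ be a wire or a game projection of level $n$. Commute it past the measurements, applying this bound with $a=[P,\Gamma_{i+1}]$. Writing $\hat y_i$ for the recorded value of $\Gamma_i$, we obtain
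$$\|(1\otimes P)V\xi-V\xi P\|_2\le\Lambda_n\delta,\qquad\|\hat y_iV\xi-V\xi\Gamma_i\|_2\le\Lambda_n\delta.\tag{10}$$
For the second estimate, $\Gamma_i$ is moved only past the earlier measurements.

By (8), (10), and Lemma 3(a),
$$|\Pr(d_j=1)-\langle D_j\rangle|\le\Lambda_j\delta^2,\qquad\Pr(d_0\cdots d_{k-1}\ne r)\le\Lambda_k\delta^2.\tag{11}$$
By (10), the record $\mathbf y$ also obeys all gates except with probability $\Lambda_n\delta^2$.

*Playing the game.* Fix a string outside $\mathcal L$ of length $n$. For a matrix $\zeta$, let $\operatorname{err}(\zeta)$ be the sum of all the terms
$$\|[P_{qa},\zeta]\|_2^2,\qquad\Big\|\Big(1-\sum_aP_{qa}\Big)\zeta\Big\|_2^2,\qquad\|P_{qa}P_{q'a'}\zeta\|_2^2,$$
the last over rejected tuples. Then
$$\|\zeta\|_2^2\le\Lambda_n\operatorname{err}(\zeta).\tag{12}$$

To see this, normalize $\zeta$ and use it as the coefficient matrix of a shared state. On question $q$, Alice measures $P_{q1},P_{q2},\dots$ and returns the first successful index. Her Kraus operators are $K_{qa}=P_{qa}P^0_{q,a-1}\cdots P^0_{q1}$. Bob does the same by right multiplication.

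Different answers to equal questions are rejected, so telescoping bounds both $\|(K_{qa}-P_{qa})\zeta\|_2^2$ and $\|\zeta(K_{qa}^*-P_{qa})\|_2^2$ by $\Lambda_n\operatorname{err}(\zeta)$. The same bound then holds for the probability that a player finds no index, and for each rejected probability $\|K_{qa}\zeta K_{q'a'}^*\|_2^2$. The players lose with probability at least $\frac12$, which proves (12).

Apply (12) to each block of $V\xi$ whose record obeys the gates and whose digits lie outside $\mathcal L$. By (10), the errors of these blocks sum to at most $\Lambda_n\delta^2$. Therefore
$$\Pr(d_0\cdots d_{n-1}\notin\mathcal L)\le\Lambda_n\delta^2.\tag{13}$$

Suppose that the digits begin with $r$. If every prefix lies in $\mathcal L$, then $0.d_kd_{k+1}\ldots\le\omega_r$. If the first prefix outside $\mathcal L$ has length $n$, this number is at most $\omega_r+2^{k-n+1}$. By (11) and (13),
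$$\mathbb E[0.d_kd_{k+1}\ldots]\le\omega_r+\Lambda_k\delta^2+\sum_{n>k}2^{k-n+1}\Lambda_n\delta^2 .$$
Finally, (3), (8), (11), and Lemma 3(a) show that $\langle\Pi(f_j(g_k))\rangle$ and $\Pr(d_{k+j}=1)$ differ by at most $\Lambda_{k+j}\delta^2$. This proves (9).

### Part 3: Summing the Digits

For a tuple $y$ of five symmetries, put $t(y)=\frac12(1+\sum_iy_i)$. Add a generator $g$, a projection $D$, and three tuples $y,y^0,y^1$ of five generators. Define
$$w=(b_1,b_2,c,g,y),\qquad w^0=(b_1,b_2,c,g_k,y^0),\qquad w^1=(b_1,b_2,c,bgb^*,y^1).$$
Impose
$$w\sim(w^0,w^1),\qquad 1-2D=f_0(g),\qquad 2t(y)=D+t(y^1).\tag{14}$$

Let $F_1,\dots,F_{22}$ consist of the five projections $(1+y^0_i)/2$, the five projections $(1+y_i^1)/2$, two copies of each $(1-y_i)/2$, the projection $D$, and $1$. Then
$$22B=11+t(y^0)+\big[D+t(y^1)-2t(y)\big].\tag{15}$$
The bracket is the Lagrange term. Also impose $[B,x]=0$ for all generators $x$.

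Put $a_j(g)=\|f_j(g)^2-1\|_\sigma$. Since $f_j(bgb^*)=f_{j+1}(g)$, equation (5) gives
$$a_j(g)\le2^{-1/2}\big(a_j(g_k)+a_{j+1}(g)\big)+O((j+1)\delta).$$
Iterating, with (8) and $a_j\le2$, yields $a_j(g)\le\Lambda_{k+j}\delta$. By (3), the intertwining estimate in (4) therefore holds for $\Pi(f_j)$ with error $\Lambda_{k+j}\delta$.

Define the bounded Hermitian operator
$$e(w)=t(y)-\sum_{j\ge0}2^{-j-1}\Pi(f_j(g)),$$
and abbreviate $e=e(w)$ and $e^i=e(w^i)$. Summing the intertwining estimates extends (5) to $e$:
$$\big(\tfrac12\|e^0\|_\sigma^2+\tfrac12\|e^1\|_\sigma^2\big)^{1/2}\le\|e\|_\sigma+\Lambda_k\delta .$$
On the other hand,
$$2e-e^1=2t(y)-t(y^1)-\Pi(f_0(g)),\tag{16}$$
so $\|2e-e^1\|_\sigma=O(\delta)$ by (14). Hence $\sqrt2\|e\|_\sigma\le\|e\|_\sigma+\Lambda_k\delta$, and
$$\|e\|_\sigma,\ \|e^0\|_\sigma,\ \|e^1\|_\sigma\le\Lambda_k\delta.\tag{17}$$

The operator $e$ is a constant plus a linear combination of exact projections. Apply Lemma 3(a) to each projection, with $\zeta$ from Lemma 4. Since $\zeta^*\zeta=\Xi^2$, this gives
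$$|\operatorname{Tr}\zeta^*e(\bar w)\zeta-\langle e\rangle|\le\Lambda_k\delta^2 .$$
Replace $\zeta$ by $\zeta\hat U^*=\Xi+O(\delta)$, which does not change the trace. By (17), the cross terms are at most $\Lambda_k\delta^2$. Therefore
$$|\langle e^0\rangle+\langle e^1\rangle-2\langle e\rangle|\le\Lambda_k\delta^2.\tag{18}$$
Lemma 3(a) also gives $\langle D\rangle=\langle\Pi(f_0(g))\rangle+O(\delta^2)$. Substituting (16) and (18) into (15),
$$22\langle B\rangle\le11+\sum_j2^{-j-1}\langle\Pi(f_j(g_k))\rangle+\Lambda_k\delta^2 .$$
Together with (9), this proves property 2.

### Part 4: A Solution

Let $d_0d_1\ldots$ be $r$ followed by the nonterminating binary expansion of $\omega_r$. Every prefix lies in $\mathcal L$. Give the digits and wires their scalar values. For finitely many levels at a time, place the measurements of Theorem 2 on separate tensor factors.

On a long cycle of qubits, take $\mathsf g_0=\bigotimes_jX^{d_j}$, let $\mathsf c$ be $Z$ on qubit zero, and let $\mathsf b_1\mathsf b_2$ shift qubit $j+1$ to qubit $j$. These choices satisfy each equation of Part 2 asymptotically. Lemma 11 gives a solution in which, for each $j$, eventually $f_j(g_k)=(-1)^{d_{k+j}}$.

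We next express a scalar through five symmetries; sums of projections equal to a scalar are studied in [28]. For $t=i/N\in[0,1]$, let $\Theta$ be the diagonal matrix with entries $(a+\frac12)/N-\frac12$, where $0\le a<N$. Let $\Theta'$ have the same diagonal shifted cyclically by $i$. Then
$$t=\Theta'-\Theta+P$$
for a diagonal projection $P$. The reversal $V$ of the basis anticommutes with $\Theta$, so $\Theta$ is the average of the symmetries $\Theta\pm V\sqrt{1-\Theta^2}$. The same holds for $\Theta'$ after conjugation. Thus $t=t(y)$ for some tuple $y$.

Let $t_j=0.d_{k+j}d_{k+j+1}\ldots$, and choose tuples $y(j)$ on $\mathbb C^N$ with $|t(y(j))-t_j|\le1/N$. Tensor the solution with $\mathbb C^N$ and with $(\mathbb C^2)^{\otimes J}$. On strings with exactly $j$ leading ones, put
$$g=b^jg_kb^{-j},\quad D=d_{k+j},\quad y=y(j),\quad y^0=y(0),\quad y^1=y(j+1).$$
By Lemma 4(b) and the identity $2t_j=d_{k+j}+t_{j+1}$, the relations (14) hold asymptotically as $N,J\to\infty$ slowly. By (15), $\|B-\theta\|_\sigma\to0$, so the commutation relations hold asymptotically as well. ∎

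## Appendix C: Proof of Theorem 7

### A. The Channel

Extend the system of Theorem 6 by mutually orthogonal projections $E_0,\dots,E_{22}$ that sum to one and commute with all earlier generators. Add projections
$$F_{l,v}=E_lF_v,\qquad G_v=\sum_{l=1}^{22}F_{l,v+l},$$
with $v+l$ taken modulo $22$. Put $E=1-E_0$ and $B'=\frac1{22}\sum_vG_v$. The relations imply that $B'=EB$, that $EG_v=G_v$, and that $B$ and $E$ commute with every generator. By Lemma 3(b) and Theorem 6, every model of this *extended system* satisfies
$$\langle B'\rangle\le\langle B\rangle+O(\delta^2)\le\theta+\Lambda_k\delta^2.\tag{19}$$

Convert the extended system into $m=O(k)$ Boolean constraints by Lemma 5, so that every generator occurs in a constraint. Let the first $22$ constraints be the single projections $G_v$, with both values allowed. By repeating entries, give all constraints the same length $\ell=O(1)$.

The channel state $S$ is a uniformly chosen constraint. The input is an allowed assignment $\mathbf a$ for that constraint, together with a bit $z$. A forbidden assignment is treated as a fixed allowed one. There are two branches, with disjoint output alphabets.

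- *Test branch, probability $1-\eta$.* Draw $i$ uniformly from $\{0,\dots,\ell\}$. If $i=0$, output $(K,T)=(\star,z)$. Otherwise, output the name $K$ of the $i$-th generator of the constraint, and $T=a_i\oplus z$.
- *Reward branch, probability $\eta$.* Output a symbol $\circ$ if $S\le22$ and $a_1=1$. Otherwise, output $S$.

For any auxiliary state, the objective in (1) is $(1-\eta)R_{\rm t}+\eta R_{\rm r}$, where $R_{\rm t}$ and $R_{\rm r}$ are its values on the two branches. Since $K-S-A$ is a Markov chain,
$$R_{\rm t}=I(A;T|K)-I(A;S|K)\le1-\Delta,\qquad\Delta:=H(T|AK)+I(A;S|K).\tag{20}$$

Let $\sigma_s$ be the state of $A$ given $S=s$. For $v\le22$, let $\rho_v\le\sigma_v$ be the part with $a_1=1$. Put
$$p_v=\operatorname{Tr}\rho_v,\qquad p=\frac1{22}\sum_vp_v,\qquad\bar\rho=\frac1{22p}\sum_v\rho_v,\qquad H_v=H(a_1|A,S=v).$$
By the chain rule, $R_{\rm r}=I(A;Y|S)-I(A;S|Y)$, that is,
$$R_{\rm r}=\frac1m\sum_{v=1}^{22}\Big[h(p_v)-H_v-p_vD(\rho_v/p_v\,\|\,\bar\rho)\Big].\tag{21}$$

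### B. Achievability Proof

Take the solution from Theorem 6. Let the $E_l$ act on a new tensor factor, with normalized traces tending to $1/(22(1+\theta))$ for $l\ge1$. Extend it to a solution of the Boolean constraints.

For a constraint $s$ with projections $P_1,\dots,P_\ell$, put $V_{\mathbf a}=P_\ell^{a_\ell}\cdots P_1^{a_1}$ and choose
$$\rho^s_{\mathbf a,z}=\frac{V_{\mathbf a}^*V_{\mathbf a}}{\dim}\otimes\frac{|z\rangle\langle z|}2 .$$
Then $A$ is independent of $S$, and $T$ is uniform given $K$. Forbidden assignments have vanishing probability. Measuring $z$ and the generator $K$ recovers $T$ with vanishing error. Hence $R_{\rm t}\to1$ by Fano's inequality.

In (21), we have $H_v=0$ and $p_v\to p_*=\theta/(1+\theta)$. The bounded operator $B'$ approaches $\theta E$ in normalized Hilbert–Schmidt norm, so the relative entropy terms average to $-p_*\log\theta$ in the limit. Therefore
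$$R_{\rm r}\to\frac{22}m\big[h(p_*)+p_*\log\theta\big]=\frac{22}m\log(1+\theta).$$
This gives the rate in (6).

### C. Converse Proof

By continuity, we may assume that $\rho^s_{\mathbf a,z}$ is positive definite for every allowed input. We will prove
$$R_{\rm r}\le\frac{22}m\log(1+\theta)+\Lambda_k\Delta.\tag{22}$$
Together with (20), this gives the converse whenever $\eta\Lambda_k\le1-\eta$.

If $p<\frac1{10}$, then (22) follows from (21), because $h(\frac1{10})<\log\frac32\le\log(1+\theta)$. Assume from now on that $p\ge\frac1{10}$. Put $\epsilon=\sqrt{m\Delta}$, and write $\approx$ for Hilbert–Schmidt distance $O(\epsilon)$.

*Step 1: The test branch gives a model.* Let $\sigma$ be the state of $A$ and $\xi=\sigma^{1/2}$. The event $K=\star$ is independent of $SA$, so $I(A;S)\le(\ell+1)\Delta$. By (F2), $\sigma_s^{1/2}\approx\xi$ for every $s$. Define
$$\zeta_s=\sum_{\mathbf a,z}(\rho^s_{\mathbf a,z})^{1/2}\otimes\langle\mathbf a,z|,$$
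so that $\zeta_s\zeta_s^*=\sigma_s$. Let $\hat a_u$ and $\hat z$ be the diagonal projections recording the value of a generator $u$ and the bit $z$.

By (F3), there are symmetries $O_u$ and $O_\star$ that guess $T$ with total error at most $\Delta$. Each pair $(s,i)$ has probability $1/(m(\ell+1))$. Hence, whenever $u$ occurs in $s$,
$$O_u\zeta_s\approx\zeta_s(-1)^{\hat a_u+\hat z},\qquad O_\star\zeta_s\approx\zeta_s(-1)^{\hat z}.$$
Set $P_u=\Pi(O_uO_\star)$. By (3),
$$P_u\zeta_s\approx\zeta_s\hat a_u.\tag{23}$$

The relations of constraint $s$ therefore hold within $O(\epsilon)$ on $\sigma_s$, and hence on $\sigma$. Applying (F1) to (23) gives $d(x\sigma_sx,\sigma_s)=O(\epsilon)$ for $x=1-2P_u$, so $[x,\xi]\approx0$. By Lemma 5, we have a model of the extended system with state $\sigma$ and defect $O(\epsilon)$.

*Step 2: The state $\bar\rho$ also gives a model.* Since $p\bar\rho\le\frac1{22}\sum_v\sigma_v$, every operator $a$ satisfies
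$$\|a\|_{\bar\rho}=O(\|a\|_\sigma+\|a\|\epsilon).\tag{24}$$
This controls the relations. It remains to control the commutators with $\bar\rho^{1/2}$.

Write $\zeta_v=\sigma_v^{1/2}Z_v$ with $Z_vZ_v^*=1$. The matrix $\zeta_v\hat a_1$ is a factor of $\rho_v$, and (23) gives $\zeta_v\hat a_1\approx\xi G_vZ_v$. Concatenating these matrices and using (F1),
$$d(p\bar\rho,\;\xi B'\xi)=O(\epsilon).$$
Next,
$$\|\xi(1-E)B'^{1/2}\|_2^2=\frac1{22}\sum_v\|\xi(1-E)G_v\|_2^2=O(\epsilon^2).$$
We also have $\xi EB'\approx B\xi E$ and $B\ge\frac1{22}$. Applying (F5) to the square root gives
$$\xi B'^{1/2}\approx\chi:=B^{1/2}\xi E .$$

For a generator $x$ of the extended system, both $\xi E$ and $x\xi E$ commute with $B$ within $O(\epsilon)$. By (F5) again,
$$x\chi\approx x\xi EB^{1/2}\approx B^{1/2}x\xi E\approx\chi x .$$
Now (F1) gives $\|[x,\bar\rho^{1/2}]\|_2=d(x\bar\rho x,\bar\rho)=O(\epsilon)$. Thus (19) applies to $\bar\rho$:
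$$\operatorname{Tr}\bar\rho B'\le\theta+\Lambda_k\epsilon^2.\tag{25}$$

*Step 3: The entropy bound.* Let $M_v$ be the effect in (F4) for the pair $\rho_v\le\sigma_v$. The entropy $H_v$ is a sum of two nonnegative terms, one of which is $\operatorname{Tr}\rho_v(\log\sigma_v-\log\rho_v)$. Hence (F4) gives, for every full-rank state $\beta$,
$$p_vD(\rho_v/p_v\,\|\,\beta)\ge-H_v-p_v\log\operatorname{Tr}\beta M_v.\tag{26}$$
Take $\beta=\bar\rho$ and substitute into (21). Since $h(p_v)+p_v\log t\le\log(1+t)$ for $t>0$, concavity gives
$$R_{\rm r}\le\frac{22}m\log\Big(1+\frac1{22}\sum_v\operatorname{Tr}\bar\rho M_v\Big).\tag{27}$$

It remains to compare $M_v$ with $G_v$. The bit $a_1$ is determined by $z$ and $a_1\oplus z$, and $H(T|A,S,i)\le H(T|AK)$. Thus $H_v=O(\epsilon^2)$.

Taking $\beta=\rho_v/p_v$ in (26) gives $\operatorname{Tr}\rho_v(1-M_v)\le H_v$. Since $\operatorname{Tr}\sigma_vM_v=p_v$, the opposite error $\operatorname{Tr}(\sigma_v-\rho_v)M_v$ has the same value. Consequently,
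$$\operatorname{dis}_{\zeta_v}(M_v,\hat a_1)=O(\epsilon^2).$$

By Lemma 3(a) and (23), both $M_v-G_v$ and $(M_v-M_v^2)^{1/2}$ have norm $O(\epsilon)$ with respect to $\sigma_v$. The same then holds with respect to $\sigma$, and by (24) with respect to $\bar\rho$. Step 2 gives $[G_v,\bar\rho^{1/2}]\approx0$. Applying Lemma 3(a) with $\zeta=\bar\rho^{1/2}$,
$$\operatorname{Tr}\bar\rho M_v\le\operatorname{Tr}\bar\rho G_v+O(\epsilon^2).$$
Substituting this and (25) into (27) proves (22). ∎

## Appendix D: Proof of Theorem 8

Statement 3 implies statement 2. For a rational channel, enumerate all dimensions and all admissible states with rational real and imaginary entries in (1). These states are dense, and the objective is continuous and computable. Hence statement 2 implies statement 1.

For the remaining implication, we use two operations on channels.

*Scaling.* Let the channel be active with rational probability $\kappa$. Otherwise, let its state and output both equal a new idle symbol. The activity flag is a function of $S$ and also of $Y$. Conditioning on it in (1) shows that the capacity is multiplied by $\kappa$.

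*Adding a rational.* Put a stateless erasure channel $X'\to Y'$ in parallel. Any nonnegative rational is the capacity of such a channel, with an input alphabet of size a power of two. The capacities add: independent inputs give one inequality, and $I(A;Y'|Y)\le I(X';Y')$ gives the other.

Now let $c$ be lower semicomputable. The case $c=0$ is trivial, so let $c>0$. For a large integer $j$, put
$$a=\lfloor2^jc\rfloor,\qquad c'=2^jc-a,\qquad\omega=22\cdot2^{(30+c')/50}-33 .$$
Then $0<\omega<1$. A fixed algorithm approximates $\omega$ from below when given $j$ and $a$. Hence $\omega=\omega_r$ for a program of length $k=O(j)$.

Apply Theorem 7 with $\eta=1/\lceil\Lambda_k\rceil$, and put $\lambda=22\eta/(50m)$. The resulting capacity is $1-\eta+\lambda(30+c')$, where $1/\lambda=2^{o(j)}$. For large $j$, we can scale by $\kappa=2^{-j}/\lambda\le1$. The capacity becomes
$$2^{-j}\Big(c'+30+\frac{1-\eta}\lambda\Big).$$
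Its difference from $c$ is the rational number
$$2^{-j}\Big(a-30-\frac{1-\eta}\lambda\Big),$$
which is positive for large $j$. Adding an erasure channel of this capacity gives $\mathbb C^{\rm ea}(\mathcal N)=c$.

Finally, $H(S)\le h(\kappa)+\kappa\log m$, which tends to zero as $j\to\infty$. Choosing $j$ so that $H(S)\le L$ gives $\mathbb C^{\rm ea}(\mathcal N,L)=c$ as well. ∎
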